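\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\dF}{d_{\mathcal{F},2}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\rstr}{\,\llcorner\,}

\begin{document}

\title{Optimal Rates in the Tetrahedral Compactness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Portegies and Sormani proved that closed oriented $m$-manifolds with bounded volume and a uniform integral tetrahedral property subconverge to the same space in the Gromov-Hausdorff and intrinsic flat senses. We prove a quantitative version, which needs no orientation. If two such manifolds are at small Gromov-Hausdorff distance $\delta$, their intrinsic flat distance mod $2$ lies between constant multiples of $\delta^{m+1}$ and $|\log\delta|^{-(m+1)/m}$. Both bounds are optimal. We also show that the limit has weight one, and that limits of finite Hausdorff measure are rectifiable with no bound on the volumes.
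\end{abstract}

\maketitle

\section{Introduction}

The intrinsic flat limit of a sequence of manifolds, in the sense of Sormani and Wenger \cite{SW2}, can be smaller than the Gromov-Hausdorff limit. The tetrahedral property is a condition on distances which prevents this. Write $\rho_p=d(p,\cdot)$. Given $p_1,\dots,p_{m-1}\in\partial B(p,r)$, let $h(t)$ be the infimum of the distances between distinct points of
\[
P(t)=\rho_p^{-1}(r)\cap\rho_{p_1}^{-1}(t_1)\cap\dots\cap\rho_{p_{m-1}}^{-1}(t_{m-1}),
\]
with $h(t)=0$ if $P(t)$ has fewer than two points. The \emph{integral $C,\beta$ tetrahedral property} holds at $p$ for radius $r$ if the $p_j$ can be chosen so that $h$ has average at least $Cr$ on $[(1-\beta)r,(1+\beta)r]^{m-1}$. The pointwise property asks for $h\ge Cr$ on this whole cube.

Fix $m\ge2$, $\beta\in(0,1)$ and $C,r_0,V_0>0$. Let $\mathcal T$ be the class of closed connected Riemannian $m$-manifolds of volume at most $V_0$ which have the integral property at all points for all $r\le r_0$. The Tetrahedral Compactness Theorem was announced in \cite{So} and proven by Portegies and Sormani \cite[Theorems 1.1 and 5.2]{PS}. It says that oriented manifolds in $\mathcal T$ subconverge in both senses to one countably $\Hm^m$ rectifiable space. N\'u\~nez-Zimbr\'on and Perales \cite{NP} obtained the same conclusion with the cube $[\alpha r,\beta r]^{m-1}$. Neither result compares the two distances or determines the weight of the limit.

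Here we do both. The Gromov-Hausdorff distance does not see orientations, so we compare it with $\dF$, the intrinsic flat distance with coefficients mod $2$.

\begin{thm}\label{main}
There are $c_1,c_2>0$, depending only on $m,C,\beta,r_0,V_0$, such that all $M,N\in\mathcal T$, orientable or not, satisfy
\begin{equation}\label{two-sided}
c_1\,d_{GH}(M,N)^{m+1}\ \le\ \dF(M,N)\ \le\ c_2\left[\log\left(2+\frac1{d_{GH}(M,N)}\right)\right]^{-\frac{m+1}m}.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] Every sequence in $\mathcal T$ has a subsequence converging in $d_{GH}$ and in $\dF$ to one countably $\Hm^m$ rectifiable space $Y$, and (\ref{two-sided}) extends to these limits.
\item[(b)] If the manifolds are oriented, a further subsequence converges in the intrinsic flat sense to an integral current space $(Y,d,T)$ of weight one.
\item[(c)] For each $m$ there are $C,\beta,r_0,V_0$ for which each inequality in (\ref{two-sided}) is attained, up to a constant factor, by pairs with $0<d_{GH}(M_i,N_i)\to0$.
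\end{enumerate}
\end{thm}

For oriented manifolds the lower bound also holds for the usual distance $d_{\mathcal F}$. No upper bound tending to zero with $d_{GH}$ holds for $d_{\mathcal F}$, however the orientations are chosen [Example~\ref{ex-orient}].

For rectifiability we can replace the volume bound by a weaker condition on the limit alone. Some such condition is needed [Example~\ref{ex-volume}].

\begin{thm}\label{no-volume}
Let $M_i$ be closed connected Riemannian $m$-manifolds, of any volume, with the integral $C,\beta$ tetrahedral property at all points for all $r\le r_0$. If they converge in the Gromov-Hausdorff sense to a compact space $Y$ with $\Hm^m(Y)<\infty$, then $Y$ is countably $\Hm^m$ rectifiable.
\end{thm}

The main work is the upper bound in (\ref{two-sided}). Two nearby manifolds cancel mod $2$ wherever their Hausdorff content is not too large [Proposition~\ref{cancel}]. At some scale the remaining region is covered by few balls, and a cycle mod $2$ covered by few balls has a small filling [Proposition~\ref{few-balls}].

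The lower bound is a quantitative form of the filling volume argument of \cite{SW1,PS}. Under Ricci curvature bounds, agreement of the limits with weight one is due to Matveev and Portegies \cite{MP}; see \cite{MoP} for recent extensions. The use of stable values together with Bate's theorem comes from work of David and Le Donne \cite{DL}; see \cite{BMW,Ma} for rectifiability and fundamental classes of metric manifolds. Proposition~\ref{few-balls} combines cutting and coning \cite{Gr,We} with a random partition in the spirit of \cite{LS,LN}. Filling inequalities for Hausdorff content were proven in \cite{LLNR}.

Our constant $c_2$ is not explicit. The examples for (c) also have the pointwise property of \cite{NP}. We do not know whether the rates improve under the pointwise $C,\beta$ property.

\section{Background}

Manifolds are closed, connected and of dimension $m$. We embed them isometrically, as metric spaces, in $Z=\ell^\infty$, and $B(x,r)$ is an open ball in $Z$. We give $\R^k$ the supremum norm. Lipschitz maps into $\R^k$ or $Z$ then extend with the same constant. We write $a\lesssim b$ when $a/b$ is bounded in terms of the fixed parameters of the statement at hand.

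\subsection{Review of Hausdorff Measure}

Let $\Hm^k_s(E)$ be the infimum of $\sum(\diam E_j)^k$ over countable covers of $E$ by sets of diameter at most $s$, and let $\Hm^k=\sup_s\Hm^k_s$. Suppose $Y$ is compact and $\Hm^m(Y)<\infty$.

\begin{enumerate}
\item[(H1)] For almost every $y\in Y$ we have $\Hm^m(Y\cap B(y,r))\le2(2r)^m$ for all small $r$. A Borel subset of $Y$ has density zero at almost every point outside it \cite[2.10.19]{Fe}.
\item[(H2)] Almost every fiber of a Lipschitz map $f:Y\to\R^m$ is finite. A rectifiable subset of $Y$ is the union of a set with null image and countably many compact sets on which $f$ is bi-Lipschitz \cite[2.10.25, 3.2.2, 3.2.3]{Fe}, \cite{Ki}.
\item[(H3)] $Y$ has covering dimension at most $m$ \cite[Chapter VII]{HW}.
\item[(H4)] If $Y'\subset Y$ is purely $m$-unrectifiable and has positive lower density at almost all of its points, then the maps $G$ with $|G(Y')|=0$ are uniformly dense among the $1$-Lipschitz maps from $Y$ to Euclidean $m$-space \cite[Theorem 1.1]{Ba}.
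\end{enumerate}

\subsection{Review of Chains Mod 2}

We use the theory of \cite{AKa,AW,DH}. A rectifiable $k$-chain mod $2$ is given by a countably $\Hm^k$ rectifiable set $E$ of finite measure. We denote it by $[E]$ and set $\mass([E])=\Hm^k(E)$. The other usual masses are comparable to this one. A $0$-cycle is an even number of points. Below, chains and their boundaries have finite mass, cycles have compact support, and constants depend only on $k$.

\begin{enumerate}
\item[(F1)] For Lipschitz $f$, the chain $f_\#[E]$ consists of the points with an odd number of preimages in $E$, and $\partial f_\#=f_\#\partial$.
\item[(F2)] If $F:Z\to\R^j$ is $1$-Lipschitz and $S=[E]$, then for almost every $t$ the slice $\langle S,F,t\rangle=[E\cap F^{-1}(t)]$ has boundary $\langle\partial S,F,t\rangle$, and $\int\mass(\langle S,F,t\rangle)\,dt\lesssim\mass(S)$. If $j=1$, then
\[
\partial(S\rstr\{F<t\})=(\partial S)\rstr\{F<t\}+\langle S,F,t\rangle .
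\]
\item[(F3)] If $S$ is a cycle and an $L$-Lipschitz map $f$ moves points of $\spt S$ by at most $\epsilon$, the straight line homotopy gives $S+f_\#S=\partial W$ with $\mass(W)\lesssim(1+L)^k\epsilon\,\mass(S)$. For constant $f$, $W$ is a cone over $S$.
\item[(F4)] A $k$-cycle $S$ with $k\ge1$ bounds a chain of mass $\lesssim\mass(S)^{(k+1)/k}$.
\item[(F5)] Let $\mathcal F_2(S)=\inf\{\mass(A)+\mass(W):S=A+\partial W\}$. An $\mathcal F_2$-Cauchy sequence of cycles of bounded mass, supported in a fixed compact set, converges to a rectifiable cycle.
\end{enumerate}

Let $U$ be open in a manifold, $G:\bar U\to\R^m$ Lipschitz and $w\notin G(\partial U)$. We write $\deg(G,U,w)$ for the degree, taken mod $2$ unless an orientation is given. It is additive in $U$, locally constant in $w$, and invariant under homotopies which avoid $w$ on $\partial U$. It equals the multiplicity of $G_\#[U]$ near $w$.

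\subsection{Review of the Intrinsic Flat Distance}

For compact spaces $X,X'$ such that $[X],[X']$ are $m$-cycles, let
\[
\dF(X,X')=\inf\mathcal F_2([X]+[X']),
\]
the infimum being over isometric embeddings into $Z$. This is the definition of $d_{\mathcal F}$ in \cite{SW2} with coefficients mod $2$. The triangle inequality follows as it does there, by gluing ambient spaces. Reduction mod $2$ gives $\dF\lesssim d_{\mathcal F}$ for oriented manifolds.

\section{Metric Properties of Manifolds and Cycles}

\subsection{Separated Slices}

We use only the following consequence of the tetrahedral property.

\begin{defn}
Let $0<\kappa\le1$. A manifold $M\subset Z$ has \emph{$\kappa$-separated slices up to radius $r_0$} if for every $p\in M$ and almost every $r\le r_0$ there are a $1$-Lipschitz map $F:Z\to\R^{m-1}$ and a measurable set $A$ with $|A|\ge\kappa r^{m-1}$, such that $M\cap\rho_p^{-1}(r)\cap F^{-1}(t)$ is nonempty and $\kappa r$-separated for all $t\in A$.
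\end{defn}

The integral tetrahedral property implies this with $\kappa=\kappa(m,C,\beta)$. Take $F=(\rho_{p_1},\dots,\rho_{p_{m-1}})$ and $A=\{h\ge Cr/2\}$. Since $h\le2r$, we get $|A|\ge C(2\beta r)^{m-1}/4$.

\begin{lem}\label{content}
If $M$ has $\kappa$-separated slices up to radius $r_0$, then for $p\in M$ and $r\le r_0$,
\[
\Hm^m_\infty(M\cap B(p,r))\ge\kappa r^m/m .
\]
Hence, if $4\eta\le\tau\le r_0$, a $\tau$-separated subset of $M\cap B(x,a)$ has $\lesssim\tau^{-m}\Hm^m_\eta(M\cap B(x,a+\tau))$ points.
\end{lem}

\begin{proof}
Let sets $E_j$ cover $M\cap B(p,r)$. For almost every $u<r$, the images under $F$ of those meeting $\rho_p^{-1}(u)$ cover $A$. So the sum of $(\diam E_j)^{m-1}$ over these sets is at least $\kappa u^{m-1}$. Now integrate in $u$. For the second claim, the balls of radius $\tau/3$ about the points are more than $\eta$ apart.
\end{proof}

Thus manifolds in $\mathcal T$ have uniformly bounded packing numbers and, being connected, uniformly bounded diameters. As in \cite{PS}, $\mathcal T$ is Gromov-Hausdorff precompact.

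\subsection{Stable Values}

\begin{lem}\label{stable}
Given $m,\kappa,\Theta$, there is $\theta\in(0,1/8)$ with the following property. Let $M$ have $\kappa$-separated slices up to radius $r$, and let $p\in M$. Suppose that for all $\tau\in[\theta,1]$ the $\tau r$-separated subsets of $M\cap B(p,2r)$ have at most $\Theta\tau^{-m}$ points. Then there are $u\in(r/2,r)$ and a $1$-Lipschitz map $G:Z\to\R^m$ such that
\[
|G|\ge\theta r\ \text{ on }M\cap\{|\rho_p-u|\le\theta r\},\qquad \deg(G,M\cap B(p,u),0)=\pm1 .
\]
\end{lem}

\begin{proof}
Rescale so that $r=1$, and let $\theta<\kappa/8$. Take a maximal $\theta$-separated subset of $M\cap B(p,2)$. By averaging, for a positive measure set of $u\in(1/2,1)$ at most $16\Theta\theta^{1-m}$ of its points have $|\rho_p-u|\le2\theta$. Fix such a $u$ for which $F$ and $A$ exist and $U=M\cap B(p,u)$ has $\partial[U]=[M\cap\rho_p^{-1}(u)]$.

Cover $M\cap B(p,2)$ by at most $\Theta(8/\kappa)^m$ balls of radius $\kappa/8$. One of them, $B(q,\kappa/8)$, meets $P_t=M\cap\rho_p^{-1}(u)\cap F^{-1}(t)$ for all $t$ in a set $A'\subset A$ with $|A'|\ge c(m,\kappa,\Theta)>0$. For $(t,v)\in A'\times(\kappa/8,3\kappa/8)$, exactly one point of $P_t$ lies in $B(q,v)$.

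Let $G_0=(F,\rho_q)$. By (F2), for almost every such $(t,v)$ the boundary of $\langle[U],F,t\rangle\rstr B(q,v)$ consists of that one point together with $U\cap G_0^{-1}(t,v)$. So the latter set has an odd number of points. If $M$ is oriented, the same slicing of integral currents \cite{AK} shows that its signed count is $\pm1$.

The $\theta$-neighborhood of $G_0(M\cap\{|\rho_p-u|\le\theta\})$ has measure at most $16\Theta\theta^{1-m}(4\theta)^m$. This is less than $c\kappa/4$ when $\theta$ is small. Choose $(t,v)$ as above outside this neighborhood, and let $G=G_0-(t,v)$.
\end{proof}

\subsection{Cycles Covered by Few Balls}

\begin{prop}\label{few-balls}
For $k\ge0$ and $a\in(0,1)$ there is $\gamma>0$ with the following property. Let $\Lambda\ge1$, and let $S$ be a $k$-cycle mod $2$ whose support is covered by $n\le\Lambda$ closed unit balls. Then $S=S'+\partial W$, with $S',W$ supported in the closed convex hull of $\spt S$ and
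\[
\mass(S')\lesssim n+\Lambda^{-\gamma}\mass(S),\qquad \mass(W)\lesssim\Lambda^a\,(n+\mass(S)).
\]
The constants depend only on $k$ and $a$.
\end{prop}

We first construct the partition used in the proof.

\begin{lem}\label{partition}
Let $x_1,\dots,x_n\in Z$, $b\ge2$ and $D\ge1$. Choose independent radii $R_j$ with $\mathbb P(R_j>t)=(b/t)^D$ for $t\ge b$, and set
\[
Q_j=\bar B(x_j,R_j)\setminus\bigcup_{R_l>R_j}\bar B(x_l,R_l).
\]
Then for $z\in Z$ and $0\le\tau\le1$,
\[
\mathbb E\sum_{j:\ \partial Q_j\cap\bar B(z,\tau)\ne\emptyset}R_j\ \le\ 2^{D+2}D\,\tau .
\]
\end{lem}

\begin{proof}
Let $d_j=\|z-x_j\|$. Say that ball $j$ \emph{cuts} if $|R_j-d_j|\le\tau$, and \emph{covers} if $R_j>d_j+\tau$. If $j$ occurs in the sum, then ball $j$ cuts or covers, and no larger ball covers. Let $I$ be the set of $j$ such that ball $j$ cuts and no larger ball covers. At most one covering ball occurs in the sum. If it does, some larger ball cuts, and that ball belongs to $I$. So the sum is at most $2\sum_{j\in I}R_j$.

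Let $\mathcal E_j$ be the event that no ball $l\ne j$ with $d_l\ge d_j$ covers. It is independent of $R_j$, and it occurs whenever $j\in I$. The density of $R_j$ at $t>b$ is $(D/t)\,\mathbb P(R_j>t)$, and $d_j+\tau\le2\max(b,d_j-\tau)$. Therefore
\[
\mathbb E[R_j\mathbf 1_{j\in I}]\le2\tau D\,\mathbb P(R_j>d_j-\tau)\,\mathbb P(\mathcal E_j)\le2^{D+1}D\tau\ \mathbb P(\text{ball $j$ covers and }\mathcal E_j).
\]
The events on the right are pairwise disjoint, so we may sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{few-balls}]
If $k=0$, assign each point to a unit ball containing it, and join the points of each ball in pairs by segments. At most one point per ball remains.

Let $k\ge1$ and $S=[E]$. Apply Lemma~\ref{partition} to the centers of the unit balls, with $b=2\Lambda^{a/2}$ and $D=2/a$. Then $S=\sum S_j$, where $S_j=S\rstr Q_j$. Applying (F2) to one sphere at a time shows that, almost surely, $\partial S_j$ is given by a subset of $E\cap\partial Q_j$.

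Let $n_j$ be the number of unit balls meeting $\partial Q_j$. The lemma gives $\mathbb E\sum R_jn_j\lesssim n$. For any cover of $E$ by sets $E_l$ of diameter at most $1$, it also gives
\[
\mathbb E\sum_jR_j\sum_{l:\ E_l\cap\partial Q_j\ne\emptyset}(\diam E_l)^{k-1}\lesssim\sum_l(\diam E_l)^k .
\]
Taking finer and finer almost optimal covers, Fatou's lemma yields $\mathbb E\sum R_j\mass(\partial S_j)\lesssim\mass(S)$. Finally, $\mathbb P(\max R_j>8\Lambda^a)\le1/4$. By Markov's inequality we can fix radii with
\begin{equation}\label{radii}
2\Lambda^{a/2}\le R_j\le8\Lambda^a,\qquad\sum R_jn_j\lesssim n,\qquad\sum R_j\mass(\partial S_j)\lesssim\mass(S).
\end{equation}

Apply the induction hypothesis to $\partial S_j$ with $a/4$ in place of $a$. We get $\partial S_j=T_j+\partial V_j$, where
\[
\mass(T_j)\lesssim n_j+\Lambda^{-\gamma'}\mass(\partial S_j),\qquad
\mass(V_j)\lesssim\Lambda^{-a/4}R_j\,(n_j+\mass(\partial S_j)).
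\]
Let $S_j'$ be the sum of $V_j$ and the cone over $T_j$ from a point of $\spt S_j$. Then $\partial S_j'=\partial S_j$ and
\[
\mass(S_j')\lesssim R_j\,(n_j+\Lambda^{-\gamma}\mass(\partial S_j)),\qquad\gamma=\min(\gamma',a/4).
\]
The cycle $S_j+S_j'$ lies in $\bar B(x_j,R_j)$, so it bounds a cone $W_j$ of mass $\lesssim\Lambda^a(\mass(S_j)+\mass(S_j'))$. By (\ref{radii}), $S'=\sum S_j'$ and $W=\sum W_j$ satisfy the claim.
\end{proof}

\section{Convergence and Continuity}

\subsection{Limits of Finite Measure}

Let $Y\subset Z$ be compact and $O\subset Z$ open. We say $M_i\to Y$ \emph{in $O$} if $\sup_{z\in M_i\cap O}d(z,Y)\to0$ and $d(y,M_i)\to0$ for all $y\in Y\cap O$. No volume bound is assumed in the next result.

\begin{prop}\label{limit}
Let $M_i$ have $\kappa$-separated slices up to radius $r_0$. Suppose $M_i\to Y$ in $O$ and $\Hm^m(Y)<\infty$.
\begin{enumerate}
\item[(a)] If $y\in Y$, $B(y,r)\subset O$ and $r\le r_0$, then $\Hm^m(Y\cap B(y,r))\ge c(m,\kappa)\,r^m$.
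\item[(b)] $Y\cap O$ is countably $\Hm^m$ rectifiable.
\item[(c)] Let $f:Z\to\R^m$ be Lipschitz. For almost every $w$, every $y\in Y\cap O\cap f^{-1}(w)$ and every sufficiently small $r$,
\[
\deg(f,M_i\cap B(y,r),w)=\pm1\quad\text{for all large }i .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Given $y\in Y\cap O$, choose $p_i\in M_i$ with $p_i\to y$.

(a) An open cover of $Y\cap\bar B(y,r/2)$ also covers $M_i\cap B(p_i,r/4)$ for large $i$. Apply Lemma~\ref{content}.

Call $y$ \emph{typical} if it satisfies the upper bound in (H1). Let $y$ be typical and $r$ small. By (a), for $\tau\le1$ the $\tau r/2$-separated subsets of $Y\cap B(y,3r)$ have at most $\Theta(m,\kappa)\tau^{-m}$ points. So Lemma~\ref{stable} applies to $(M_i,p_i,r)$ for large $i$. It provides $u_i$ and $G_i$, with $\theta=\theta(m,\kappa)$.

(b) Split $Y\cap O$ into a rectifiable part $Y''$ and a purely unrectifiable part $Y'$. By (a) and (H1), $Y'$ satisfies the hypothesis of (H4). Let $y$ be typical and $r$ small. Each $G_i$ vanishes somewhere in $B(p_i,r)$, so a subsequence converges uniformly on $Y$. Approximating the limit by (H4) and extending, we find a Lipschitz map $G$ on $Z$ with $|G(Y')|=0$ such that $|G-G_i|<\theta r/2$ on $M_i\cap\bar B(p_i,r)$ for infinitely many $i$.

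By homotopy invariance, $G$ takes each value $w$ with $|w|<\theta r/2$ on these sets, and hence on $Y\cap\bar B(y,r)$. The Lipschitz constant of $G$ is at most $\sqrt m$, so $\Hm^m(Y''\cap\bar B(y,r))\gtrsim r^m$. But $Y''$ has density zero at almost every point of $Y'$. Thus $Y'$ is null.

(c) By (b), (H1) and (H2), we may assume that $y$ is typical and lies in a compact set $E\subset Y$ on which $f$ is bi-Lipschitz, and that $Y\setminus E$ has density zero at $y$. By (a), $d(z,E)=o(\|z-y\|)$ as $z\to y$ in $Y$. Let $e:\R^m\to Z$ be a Lipschitz extension of $(f|_E)^{-1}$. Then $\|ef(z)-z\|=o(\|z-y\|)$ on $Y$.

Let $L\ge1$ be a Lipschitz constant for $e$ and $f$, and put $B=B(y,8L^2r)$. For $r$ small and then $i$ large,
\begin{equation}\label{inverse}
\|ef(z)-z\|<\theta r/2\qquad\text{on }M_i\cap\bar B .
\end{equation}
Since $e(w)=y$, this gives $|f-w|\ge7Lr$ on $M_i\cap\partial B$. So the degree of $f$ on $M_i\cap B$ has a constant value $d$ on the ball of radius $2Lr$ about $w$. Let $\Omega$ be the intersection of that ball with $e^{-1}(B(p_i,u_i))$, and let $U=M_i\cap B\cap f^{-1}(\Omega)$. By (\ref{inverse}),
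\[
M_i\cap B(p_i,u_i-\theta r/2)\subset U\subset B(p_i,u_i+\theta r/2),
\]
and $|G_ief-G_i|<\theta r/2$ on $\bar U$. Hence
\[
\deg(G_ief,U,0)=\deg(G_i,U,0)=\deg(G_i,M_i\cap B(p_i,u_i),0)=\pm1 .
\]
On the other hand $f_\#[U]=d\,[\Omega]$, so $(G_ief)_\#[U]=d\,(G_ie)_\#[\Omega]$. Thus $d$ divides $1$. The argument applies both mod $2$ and, in the oriented case, over the integers.
\end{proof}

\subsection{From Flat Distance to Hausdorff Distance}

\begin{thm}\label{lower}
If $M,N\in\mathcal T$ lie in $Z$, then $d_H(M,N)^{m+1}\lesssim\mathcal F_2([M]+[N])$ whenever $d_H(M,N)\le r_0$. Otherwise $\mathcal F_2([M]+[N])\gtrsim1$.
\end{thm}

\begin{proof}
Let $r=\min(r_0,d_H(M,N))$. By symmetry we may assume that $B(p,r)$ misses $N$ for some $p\in M$. Write $[M]+[N]=V+\partial W$. By (F2), for almost every $u<r$ the chain
\[
V_u=V\rstr B(p,u)+\langle W,\rho_p,u\rangle
\]
has boundary $[M\cap\rho_p^{-1}(u)]$. Take $F$ and $A$ for the radius $u$. For almost every $t\in A$, the boundary of the $1$-chain $\langle V_u,F,t\rangle$ is a nonempty $\kappa u$-separated set. If $q$ is one of its points, then by (F2) and parity the chain meets $\rho_q^{-1}(v)$ for almost every $v<\kappa u$. So its mass is $\gtrsim u$. Integrating in $t$ gives $\mass(V_u)\gtrsim u^m$. Integrating in $u$ gives $r^{m+1}\lesssim r_0\mass(V)+\mass(W)$.
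\end{proof}

\subsection{From Hausdorff Distance to Flat Distance}

\begin{thm}\label{upper}
If $M,N\in\mathcal T$ lie in $Z$ and $d_H(M,N)\le\delta$, with $\delta$ small in terms of the parameters of $\mathcal T$, then $[M]+[N]$ bounds a chain of mass $\lesssim|\log\delta|^{-(m+1)/m}$.
\end{thm}

Before proving this we show that the two manifolds cancel locally. The map $g$ in the statement will let us cancel in overlapping balls one after another.

\begin{prop}\label{cancel}
Given $m,\kappa,\Theta$ and $\epsilon\in(0,1/4]$, there are $\eta,L>0$ with the following property. Let $M,N\subset Z$ have $\kappa$-separated slices up to radius $1$. Suppose $d_H(M,N)\le\eta$, $x\in M$ and
\[
\Hm^m_\eta(M\cap B(x,20))\le\Theta .
\]
Then there is an $L$-Lipschitz map $\pi:Z\to Z$, which moves points by at most $\epsilon$ and is the identity outside $B(x,5)$, such that
\[
\big((\pi g)_\#([M]+[N])\big)\rstr B(x,2)=0
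\]
for every Lipschitz map $g:Z\to Z$ which moves points by at most $\eta$.
\end{prop}

\begin{proof}
Suppose $(M_i,N_i,x_i)$ are counterexamples for $\eta_i\to0$ and $L_i\to\infty$. By Lemma~\ref{content}, for $4\eta_i\le\tau\le1$ the $\tau$-separated subsets of $M_i\cap B(x_i,19)$ have $\lesssim\tau^{-m}$ points. By Gromov's theorem, a subsequence of the sets $(M_i\cup N_i)\cap\bar B(x_i,10)$ converges inside a common compact space. Glue the rest of each $M_i\cup N_i$ to that space, embed the result in $Z$, and translate. We obtain $1$-Lipschitz maps $j_i:Z\to Z$, isometric on $M_i\cup N_i$, with $j_i(x_i)=0$. Both $j_i(M_i)$ and $j_i(N_i)$ converge in $B(0,10)$ to one compact set $Y$, and the packing bound gives $\Hm^m(Y)<\infty$.

\emph{The maps $\pi_i$.} By (H3), $Y$ is covered by finitely many open sets $U_a\subset Z$ which meet $Y$, have diameter less than $\epsilon/4$, and have multiplicity at most $m+1$. Choose $0<\nu<\epsilon/8$ and Lipschitz functions $f_a:Z\to[0,1]$, vanishing outside $U_a$, whose sum is $1$ within $3\nu$ of $Y$. There $f=(f_a)$ takes values in the nerve $\mathcal N$ of the cover, a complex of dimension at most $m$.

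For large $i$ choose $z_{a,i}\in M_i\cup N_i$ with $j_i(z_{a,i})\in U_a$. Let $\iota_i$ be the linear map sending the vertex $a$ to $z_{a,i}$; we may assume $x_i=0$. Put $Y_i=(M_i\cup N_i)\cap B(x_i,4)$. If $d(z,Y_i)\le2\nu$ and $f_a(j_iz)>0$, then $\|z-z_{a,i}\|\le4\nu+\epsilon/4$. Hence $\|\iota_ifj_i(z)-z\|\le\epsilon$ whenever $d(z,Y_i)\le2\nu$.

Let $\chi_i:Z\to[0,1]$ be $1/\nu$-Lipschitz, equal to $1$ within $\nu$ of $Y_i$ and to $0$ beyond $2\nu$. The maps
\[
\pi_i(z)=z+\chi_i(z)\,\big(\iota_ifj_i(z)-z\big)
\]
are uniformly Lipschitz, move points by at most $\epsilon$, and are the identity outside $B(x_i,5)$. So for large $i$ the last conclusion must fail for some $g_i$.

\emph{The cancellation.} Let $\phi_i=fj_ig_i$, which maps $Y_i$ into $\mathcal N$. On $Y_i$ we have $\pi_ig_i=\iota_i\phi_i$, and no other point of $M_i\cup N_i$ is sent into $B(x_i,2)$. If $\Delta$ is an open $m$-simplex of $\mathcal N$ and $\iota_i(\Delta)$ meets $B(x_i,2)$, then $U_a\subset B(0,3)$ for each vertex $a$ of $\Delta$. To reach a contradiction, it suffices to show that $\phi_{i\#}(([M_i]+[N_i])\rstr Y_i)$ vanishes, for large $i$, on each of the finitely many $\Delta$ with the latter property.

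The preimage of such a $\Delta$ in $M_i\cap Y_i$ is open and lies in $B(x_i,3+\eta_i)$. So $\phi_i$ maps it properly to $\Delta$, and has a degree mod $2$ there. The same holds for $N_i$. We show that the two degrees agree.

Use $m$ of the functions $f_a$ as coordinates on $\Delta$. Choose $w\in\Delta$ such that $Y\cap f^{-1}(w)$ is a finite set $\{y_1,\dots,y_l\}$ and Proposition~\ref{limit}(c) applies to both sequences. Fix small disjoint balls about these points. For large $i$, they contain the $j_i$-images of all preimages of $w$ in $Y_i$. Since $\phi_i-fj_i\to0$ uniformly, each ball contributes $1$ to each degree. So both degrees equal $l$ mod $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $\Theta=42^m+1$. By Lemma~\ref{content} there is $J=J(m,\kappa)$ such that, under the hypotheses of Proposition~\ref{cancel} with $\eta\le1/4$, the $1$-separated subsets of $M\cap B(x,19)$ have at most $J$ points. Put $\epsilon_J=1/(4J)$. Given $\epsilon_j$, take $\eta_j,L_j$ from the proposition and put $\epsilon_{j-1}=\min(\epsilon_j,\eta_j/J)$. Let $\eta=\min(1/4,\eta_1,\dots,\eta_J)$.

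\emph{Step 1: choosing a scale.} Call $x\in M$ \emph{bad at scale $s$} if
\[
\Hm^m_{\eta s}(M\cap B(x,20s))>\Theta s^m,
\]
and \emph{good} otherwise. Let $x_1,\dots,x_n$ be a maximal $50s$-separated set of bad points. In a cover of $M$ by sets of diameter at most $\eta s$, no set meets two of the balls $B(x_l,20s)$. For each $l$, replace the sets meeting $B(x_l,20s)$ by the single set $B(x_l,21s)$. This shows that
\[
ns^m\le\Hm^m_{\eta s}(M)-\Hm^m_{42s}(M).
\]
Along the scales $s_k=(42/\eta)^k\delta/\eta$, $k\ge0$, the right sides telescope, with sum at most $\Hm^m(M)\lesssim1$. There are $\gtrsim|\log\delta|$ such scales below $\sqrt\delta$. So we can fix $s$ with
\begin{equation}\label{scale}
\delta/\eta\le s\le\sqrt\delta,\qquad ns^m\lesssim1/|\log\delta| .
\end{equation}

\emph{Step 2: cancelling the good part.} In this step we rescale so that $s=1$. Take a maximal $1$-separated set of good points. Color it with $J$ colors so that points of the same color are more than $12$ apart. Let $\pi_j$ be the map of Proposition~\ref{cancel}, with $\epsilon=\epsilon_j$, on $B(x,5)$ for each $x$ of color $j$, and the identity elsewhere. These maps are uniformly Lipschitz.

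Let $x$ have color $j$. The map $g=\pi_{j-1}\cdots\pi_1$ moves points by at most $\eta_j$, so $(\pi_jg)_\#([M]+[N])$ vanishes on $B(x,2)$. All $J$ maps together move points by at most $1/4$. Therefore
\[
S=(\pi_J\cdots\pi_1)_\#([M]+[N])
\]
vanishes on $B(x,7/4)$ for every colored $x$. Each point of $\spt S$ is within $1/2$ of a point of $M$, which must then be bad.

In the original scale, $\spt S$ is thus covered by the $n$ balls $\bar B(x_l,51s)$. Also $\mass(S)\lesssim1$, and by (F3) the cycle $[M]+[N]+S$ bounds a chain of mass $\lesssim s$.

\emph{Step 3: filling the bad part.} For small $\delta$, (\ref{scale}) gives $n\le s^{-m}$. Apply Proposition~\ref{few-balls} in units of $51s$, with $\Lambda=s^{-m}$ and $a=1/(2m)$. We get $S=S'+\partial W$ with
\[
\mass(S')\lesssim ns^m+s^{m\gamma}\lesssim1/|\log\delta|,\qquad\mass(W)\lesssim s^{1/2}\le\delta^{1/4}.
\]
By (F4), $S'$ bounds a chain of mass $\lesssim|\log\delta|^{-(m+1)/m}$. Adding the three fillings proves the theorem.
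\end{proof}

\section{Compactness Theorems}

Theorem~\ref{no-volume} is Proposition~\ref{limit}(b) with $O=Z$. It remains to assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Take infima over embeddings in Theorems~\ref{lower} and~\ref{upper}. Since diameters and volumes are bounded on $\mathcal T$, we obtain (\ref{two-sided}).

Given $M_i\in\mathcal T$, pass to a subsequence which converges in Hausdorff distance to some $Y$ inside a compact subset of $Z$. Lemma~\ref{content} gives $\Hm^m(Y)<\infty$, so $Y$ is rectifiable. By Theorem~\ref{upper} and (F5), $[M_i]$ converges to a cycle mod $2$ supported in $Y$. In the oriented case a subsequence also converges in the flat norm to an integral cycle supported in $Y$ \cite{AK,SW2}. Let $T$ denote either limit. We claim that $T$ has weight one almost everywhere on $Y$.

Pass to a subsequence whose flat distances to $T$ are summable. By slicing, $[M_i]\rstr B\to T\rstr B$ for all $B$ in a countable family of balls whose centers are dense in $Y$ and whose radii, for each center, are dense in $(0,\infty)$. Let $f:Z\to\R^m$ be Lipschitz. For $m$-chains in $\R^m$ the flat norm equals the mass. So, along a further subsequence, the multiplicity of $f_\#([M_i]\rstr B)$ converges almost everywhere to that of $f_\#(T\rstr B)$.

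For almost every $w$ and each $y\in Y\cap f^{-1}(w)$, choose $B\ni y$ whose closure contains no other point of this finite fiber. By Proposition~\ref{limit}(c), the first multiplicity at $w$ is $\pm1$ for large $i$. By the area formula, the second is the weight of $T$ at $y$, up to sign. Letting $f$ extend the inverses of countably many bi-Lipschitz charts of $Y$ proves the claim.

Mod $2$ the claim says that $T=[Y]$. The triangle inequality then extends (\ref{two-sided}) to limits, which proves (a). In the oriented case, the claim and Proposition~\ref{limit}(a) show that $\|T\|$ has positive lower density at every point of $Y$. So $\operatorname{set}(T)=Y$, which proves (b). Part (c) is proven in Examples~\ref{ex-power} and~\ref{ex-log}.
\end{proof}

\section{Appendix: Gluing Manifolds with the Tetrahedral Property}

Call $z$ \emph{$\rho$-regular} if it is the origin of a chart, onto the Euclidean ball of radius $10\rho$, in which $\frac12\le(g_{ab})\le2$ and $|\partial g_{ab}|\le1/\rho$. In the next proof, $|\cdot|$ is the Euclidean norm.

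\begin{lem}\label{criterion}
There are $\tau,\omega\in(0,1/2)$, depending only on $m$, with the following property. Suppose $z$ is $\rho$-regular, $\rho\le r$ and $d(p,z)=r+\rho$. Put $u=\tau\rho$. Then there are $p_j\in\partial B(p,r)$ for which $h\ge u/\sqrt m$ on $[(1-\omega)u,(1+\omega)u]^{m-1}$.
\end{lem}

\begin{proof}
Let $x$ be the point at distance $r$ from $p$ on a minimizing geodesic to $z$. Consider any sequence of such configurations with $\tau\to0$, rescaled by $1/u$ about $x$. In suitable coordinates the metrics converge in $C^1_{loc}$ to the Euclidean metric, and the geodesics converge to the $y_m$ axis. Any limit of $(\rho_p-r)/u$ is $1$-Lipschitz and equals $y_m$ on that axis, so it equals $y_m$ everywhere. We can therefore choose $p_j\in\partial B(p,r)$ converging to the basis vectors $e_j$. Then $\Phi=(\rho_p-r,\rho_{p_1},\dots,\rho_{p_{m-1}})/u$ converges locally uniformly to
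\[
\Phi_0(y)=(y_m,|y-e_1|,\dots,|y-e_{m-1}|).
\]
The value $(0,1,\dots,1)$ is regular for $\Phi_0$. Its preimages are $0$ and $\frac2{m-1}(1,\dots,1,0)$, which are $2/\sqrt{m-1}$ apart.

Gradients of distance functions are tangent to minimizing geodesics. These converge in $C^1$ to segments along which the limit function has slope one. So the Lipschitz constant of $\Phi-\Phi_0$ tends to zero near the two preimages. By the Lipschitz inverse function theorem, each value within some $\omega(m)$ of $(0,1,\dots,1)$ eventually has exactly one $\Phi$-preimage near each of them. There are no others, because all preimages lie in $B(p_1,2u)$, where the convergence is uniform. Hence the conclusion holds for all small $\tau$.
\end{proof}

Fix an oriented manifold $K$, of diameter $D$, and a point $q\in K$ such that
\begin{equation}\label{central}
\max_K\rho_p\ge d(p,q)+1\qquad\text{for all }p\in K .
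\end{equation}
For example, take a sphere with metric $dv^2+\varphi(v)^2g_{S^{m-1}}$, where $|v|\le10$ and $\varphi\le1$, and take $q$ at $v=0$. Then $d(p,q)\le|v(p)|+\pi$, while one pole is at distance $|v(p)|+10$ from $p$. After a small perturbation, $K$ has no nontrivial isometry \cite{Eb}.

Let $X$ be a connected length space made from finitely many \emph{pieces} $\lambda K$, of \emph{scales} $\lambda\le1$, by identifying finitely many disjoint pairs of points. Assume that the pieces embed isometrically and that one has scale $1$. Replace each gluing point by a smooth neck whose diameter and geometry are bounded after rescaling by $1/\eta$. This gives a manifold $X_\eta$.

Off the necks, the distances of $X_\eta$ and $X$ differ by $O(\eta)$. So the two spaces embed in $Z$ with corresponding points $O(\eta)$ apart. The necks have volume $O(\eta^m)$. The straight line homotopy thus shows that $X_\eta\to X$ in $\dF$, as well as in $d_{GH}$ and in volume.

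\begin{lem}\label{gluing}
Suppose there is $c>0$ such that for all $p\in X$ and $r\le1/2$ some piece $L$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] The scale of $L$ and the distances between its gluing points are at least $cr$, and
$d(p,L)\le(1-c)r$, and $\max_L\rho_p\ge(1+c)r$.
\end{itemize}
Then for small $\eta$, $X_\eta$ has the integral tetrahedral property for all $r\le1/2$, with $C,\beta$ depending only on $c$ and $K$.
\end{lem}

\begin{proof}
Let $\ell=c'r$ and $\rho=c''r$, where $c''\ll c'\ll c$ depend only on $c$ and $K$. By Lemma~\ref{criterion} it suffices to find a $\rho$-regular point at distance $r+\rho$ from $p\in X_\eta$. If $\ell\le10\eta$, every point is $\rho$-regular.

Otherwise, for a piece $L$ as in $(*)$, let $L^*$ be $L$ with the $\ell$-balls about its gluing points removed. It is connected and its points are $\rho$-regular. So we need only find $L$ such that $\rho_p$ takes values on both sides of $r+\rho$ on $L^*$. Let $10\sigma$ be the least of the scales and of the distances between gluing points in $X$. If $r\ge\sigma$, use $(*)$ and the convergence of distances as $\eta\to0$. If $r<\sigma$, use the piece containing $p$, or one adjacent to the neck containing $p$. Then $d(p,L^*)\lesssim\ell$ and $\max_{L^*}\rho_p\ge5\sigma$.
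\end{proof}

\begin{ex}[The lower bound is sharp]\label{ex-power}
Let $X=K\vee RK$, glued at the points $q$. If $p\in RK$ and $r\le d(p,q)+R/2$, then $RK$ satisfies $(*)$ by (\ref{central}). In all other cases $K$ does. The constant $c$ does not depend on $R$.

Coning off $RK$ gives $\dF(X,K)\lesssim R^{m+1}$. For small $R$ we have $d_{GH}(X,K)\gtrsim R$, since otherwise rescaling by $1/R$ would show that $\R^m\vee K$ is isometric to $\R^m$. So the pairs $X_\eta,K$ attain the lower bound in (\ref{two-sided}). That bound also gives, for small $R$,
\begin{equation}\label{bubble}
\dF(K\vee RK,K)\ge c_0R^{m+1},\qquad c_0=c_0(K)>0 .
\end{equation}
\end{ex}

\begin{ex}[The upper bound is sharp]\label{ex-log}
Fix $\epsilon\le10^{-3}$, to be chosen below. For small $R$ put $n=\lfloor R^{-m}\rfloor$ and $s_k=10^{-k}\epsilon R$. In the \emph{base} $RK$ let $P_{-1}=\{q\}$, and let $P_k\supset P_{k-1}$ be a maximal $s_k$-separated set. Every point of the base is within $4s_k$ of $P_k\setminus P_{k-1}$. Indeed, within that distance there are two points of $P_k$ at most $5s_k$ apart, and they cannot both lie in $P_{k-1}$.

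Form $X$ by attaching \emph{leaves} to the base, each by its point $q$. Attach $K$ at $q$, and for $0\le k\le n$ attach $1000s_kK$ at each point of $P_k\setminus P_{k-1}$. Form $X'$ from $X$ by gluing a second copy of the base to the first along $P_{n+1}\setminus P_n$. Since $\#P_k\lesssim(R/s_k)^m$,
\[
\vol(X)\le\vol(X')\lesssim1+nR^m\lesssim1,\qquad d_{GH}(X,X')\le4s_{n+1}<10^{-n}.
\]

We verify $(*)$ for both spaces, with $c=c(K,\epsilon)$. The piece containing $p$ works if $r\le50s_n$. By (\ref{central}) it also works if $p$ lies in a leaf of scale $\lambda$, at distance $a$ from its gluing point $p'$, and $r\le a+\lambda/2$. This includes all $p$ in the leaf $K$.

In the remaining cases let $r'=r-a$, with $p'=p$ and $a=0$ if $p$ lies in a copy of the base. Then $r'\ge50s_n$ and $r'\ge r/(2D+1)$. It suffices to find a leaf, other than that of $p$, which satisfies $(*)$ for $p'$ and $r'$.
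\begin{itemize}
\item If $50s_k\le r'\le500s_k$ for some $k\ge0$, take a leaf of scale $1000s_k$ attached at distance between $s_k$ and $11s_k$ from $p'$.
\item If $500s_0<r'\le d(p',q)+s_0$, follow a minimizing geodesic from $p'$ towards $q$ for length $r'-100s_0$. Take a leaf of scale $1000s_0$ attached within $5s_0$ of the endpoint.
\item If $r'>\max(500s_0,\,d(p',q)+s_0)$, take the leaf $K$.
\end{itemize}
The last two cases use $d(p',q)\le(D+1)s_0/\epsilon$.

The small leaves bound cones of total mass $\lesssim\sum_k(R/s_k)^ms_k^{m+1}\lesssim\epsilon R^{m+1}$. By (F3), the two copies of the base together bound a chain of mass $\lesssim s_{n+1}R^m$. So, with constants independent of $\epsilon$,
\[
\dF(X,K\vee RK)\lesssim\epsilon R^{m+1},\qquad\dF(X',K)\lesssim\epsilon R^{m+1}.
\]
Fix $\epsilon$ so small that (\ref{bubble}) gives $\dF(X,X')>c_0R^{m+1}/2$. For small $\eta$, the manifolds $X_\eta$ and $X'_\eta$ lie in a class $\mathcal T$ independent of $R$, and
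\[
\dF(X_\eta,X'_\eta)\gtrsim n^{-(m+1)/m}\ge|\log d_{GH}(X_\eta,X'_\eta)|^{-(m+1)/m}.
\]
\end{ex}

\begin{ex}[Integer coefficients]\label{ex-orient}
The neck in $K\vee\frac12K$ can be attached in two ways, giving $K\#\frac12K$ and $K\#\frac12\bar K$, where the bar reverses orientation. Their Gromov-Hausdorff distance tends to zero with $\eta$. Let $T_1,T_2$ be the currents of the two pieces. Whatever orientations are chosen, the intrinsic flat limits carry $\pm(T_1+T_2)$ and $\pm(T_1-T_2)$ respectively. The wedge has no nontrivial isometry, so these limits are a positive distance apart \cite{SW2}.
\end{ex}

\begin{ex}[Infinite measure]\label{ex-volume}
The round sphere $S^{m+1}$ is a Gromov-Hausdorff limit of graphs \cite{BBI}, and hence of $m$-manifolds $B_i$ obtained by thickening them. Build $X$ as in Example~\ref{ex-log} with base $B_i$ and $s_0=10^{-3}$, taking $n$ so large that $B_i$ is almost Euclidean at scale $1000s_n$. The verification of the tetrahedral property is unchanged, since the base serves as the piece $L$ only for $r\le50s_n$. The number of leaves of each scale is bounded independently of $i$, so a subsequence of the smoothed manifolds converges. The limit contains $S^{m+1}$, and so is not countably $\Hm^m$ rectifiable.
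\end{ex}

\end{document}
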